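\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Sp}{\mathrm{Sp}(2g,\ZZ)}
\newcommand{\git}{/\!\!/}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\hg}{\hat\gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
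\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Quantum intersection cohomology of moduli of bundles]{Quantum intersection cohomology of the moduli space of semistable bundles over a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a quantum product on the intersection cohomology of the moduli space $M$ of semistable bundles with fixed determinant over a Riemann surface $\Sigma$ of genus $g\geq2$, for every rank and degree. We do so by proving that $IH^*(M)$ is a direct factor of the quantum cohomology of a smooth moduli space of parabolic bundles. It follows that $IH^*(M)$ is a Frobenius manifold of conformal dimension $\dim M$. For rank two and trivial determinant, where $M$ is the $SU(2)$ character variety, we obtain a graded quantum ring and find all its relations in every genus. Its eigenspaces are the cohomology groups of symmetric products of $\Sigma$.
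\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a compact Riemann surface $\Sigma$ of genus $g\geq2$, an integer $r\geq2$ and a line bundle $\Lambda$ of degree $d$. The semistable bundles of rank $r$ and determinant $\Lambda$ have a moduli space $M$, a projective variety of dimension $n=(r^2-1)(g-1)$. Its Picard group is generated by an ample class $\Theta$, and $c_1(M)=2\gcd(r,d)\Theta$ \cite{DN}. We use complex coefficients throughout.

If $r$ and $d$ are coprime, then $M$ is smooth and has a quantum cohomology ring. In rank two, Mu\~noz computed the first quantum correction in \cite{Mu1} and the whole ring in \cite{Mu2}. If $r$ and $d$ are not coprime, then $M$ is singular, except when $g=r=2$, and its singularities are worse than those of an orbifold. So Gromov--Witten theory does not apply to the most basic example, the space of representations of $\pi_1(\Sigma)$ in $SU(r)$. The groups of $M$ that satisfy Poincar\'e duality are the intersection cohomology groups $IH^*(M)$. They have been computed in \cite{Ki,Kiem,MoR,FST}, but they do not come with a product.

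Our first aim is to construct a quantum product on $IH^*(M)$. Choose a point $x\in\Sigma$. Let $P$ be the space of pairs $(E,\ell)$, where $E$ is semistable with determinant $\Lambda$ and $\ell\subset E_x$ is a line lying in no proper subbundle of slope $d/r$. This is a smooth projective variety, with a map $\pi:P\to M$ whose general fibre is $\PP^{r-1}$. Put $D=c_1(P)-\pi^*c_1(M)$, and write $\Theta$ for $\pi^*\Theta$. The quantum product on $QH^*(P)=H^*(P)[[Q]]$ is given in terms of the genus zero Gromov--Witten invariants by
\begin{equation}
\label{eqn:prod}
 \langle a\star b,c\rangle=\sum_{A\in H_2(P;\ZZ)}\Psi^P_A(a,b,c)\,Q^{\Theta\cdot A}.
\end{equation}
The coefficient of each power of $Q$ is a finite sum, for dimensional reasons. Fix a primitive $r$-th root of unity $\omega$ and set
\begin{equation}
\label{eqn:u}
 u=(-1)^{(g-1)(r-1)}\,r\,\omega .
\end{equation}
We prove that \emph{the generalised eigenspace of $D\,\star$ at $Q=0$ for the eigenvalue $u$ is $IH^*(M)$, with its intersection pairing} (theorems~\ref{thm:support} and~\ref{thm:ring}). This singles out a direct factor $QIH^*(M)$ of $QH^*(P)$. It extends to a Frobenius manifold whose flat metric, unit and grading operator are those of $IH^*(M)$ (theorem~\ref{thm:frob}).

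Our second aim is to compute this ring for the $SU(2)$ character variety, that is, for $r=2$ and $\Lambda$ trivial. Here $QIH^*(M)$ is filtered, and the associated graded ring is a product on $IH^*(M)[q]$ with $\deg q=8$. We give \emph{a complete presentation of it for all $g$} (theorem~\ref{thm:main}), which is the even degree counterpart of Mu\~noz's theorem. At $q=1$ the eigenvalues of $\Theta$ are $\pm k$ and $\pm k\sqrt{-1}$, for $k$ odd with $1\leq k\leq g-1$, and each has generalised eigenspace $H^*(\Sym^{g-1-k}\Sigma)$ (corollary~\ref{cor:spec}). For $g=2$ we recover the quantum cohomology of $M=\PP^3$. For even $g$ the eigenspaces match, block by block, the semiorthogonal decomposition of the noncommutative crepant resolution of $M$ found by Sink and Tevelev \cite{ST}.

When $\gcd(r,d)=1$, the map $\pi$ is a projective bundle, and Iritani and Koto \cite{IK} split the quantum cohomology of $P$ into $r$ copies of the big quantum cohomology of $M$. Our factor is then one of these. The closest precedent for singular spaces is the work of McBreen and Proudfoot \cite{MP}, who obtain the intersection cohomology of certain symplectic cones as a quotient of the quantum cohomology of a resolution. Like them, we follow \cite{BMO} in treating quantum multiplication as a correspondence over the base. The decomposition theorem for maps such as $\pi$ is studied in \cite{MR,MoR,FST}. The role of $\omega$ resembles that of the coprime weight of a quasi-BPS category \cite{PT}. The new point is that the quantum relations of a toric variety exclude all the smaller supports from the eigenspace of $u$.

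Section~\ref{sec:classical} collects what we need about the local structure of $\pi$. In section~\ref{sec:curves} we study the curves in its fibres and identify the eigenspace of $u$, and in section~\ref{sec:quantum} we construct $QIH^*(M)$ and the Frobenius manifold. The last two sections treat rank two. We find the quantum cohomology of $P$ in section~\ref{sec:hecke} and that of $M$ in section~\ref{sec:two}.

\section{Classical intersection cohomology of $M$}
\label{sec:classical}

Write $M=R\git GL_N$, where $R$ is the usual smooth variety of semistable quotients with determinant $\Lambda$. Let $\cU\to\Sigma\times R$ be the universal bundle. Linearise the total space of $\cU_x$ by $\det\cU_x$, relative to $M$. By the Hilbert--Mumford criterion, a pair $(E,v)$ is semistable exactly when $v\neq0$ and $v$ lies in no proper subbundle of slope $d/r$. An automorphism $\phi$ of $E$ fixing such a $v$ is the identity, because $\ker(\phi-1)$ is a subbundle of slope $d/r$. So the quotient is smooth. It is the space $P$, and $\det\cU_x$ descends to a $\pi$-ample line bundle on it. In $K$-theory,
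$$
 T_P=-R\Gamma(\Sigma,\End_0\cU)+\cU_x-\mathcal O .
$$
The first term has first Chern class $\pi^*c_1(M)$ by \cite{DN}. Hence $D=c_1(\cU_x)$, and $D$ is $\pi$-ample.

\begin{prop}
\label{prop:local}
Let $m\in M$ be represented by a polystable bundle $E$. Put
$$
 G=\Aut E,\qquad W=H^1(\End_0E),\qquad Y=(W\times E_x)\git_{\det E_x}G .
$$
Then $P\to M$ and $Y\to W\git G$ become isomorphic over a common \'etale neighbourhood of $m$ and $0$. The isomorphism respects $D$ and the stabilisers of closed orbits.
\end{prop}

\begin{proof}
Apply Luna's slice theorem \cite{Lu} to $R$ at $E$. The stabiliser is $G$ and the normal space to the orbit is $W$. Since $G$ is reductive, the identity of $E_x$ extends to an equivariant map from the trivial bundle with fibre $E_x$ to $\cU_x$ over the slice. This map is invertible on a saturated neighbourhood of $E$.
\end{proof}

Call $m$ \emph{abelian} if $G$ is a torus, that is, if $E=E_1\oplus\cdots\oplus E_k$ with the $E_i$ stable and pairwise non-isomorphic. By the decomposition theorem \cite{BBD},
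\begin{equation}
\label{eqn:bbd}
 \cK=R\pi_*\CC\cong\bigoplus_a \IC_a\otimes V_a ,
\end{equation}
where the $\IC_a$ are distinct simple perverse sheaves and the $V_a$ are non-zero graded vector spaces. Over the stable locus the cohomology of the fibres is spanned by the powers of $D$. So the only $\IC_a$ with support $M$ is the intersection complex $\IC_M$, and it occurs in $\cK$ with shifts of a single parity.

\begin{lem}
\label{lem:supports}
Every $\IC_a$ has a non-zero stalk at some abelian point.
\end{lem}

\begin{proof}
It is enough to see that abelian points are dense in each support, and this can be checked on the local models. The space $W\oplus H^1(\mathcal O)=\Ext^1(E,E)$ is the space of representations of a symmetric quiver with loops at every vertex, and $Y\times H^1(\mathcal O)$ is a moduli space of framed representations.

Meinhardt and Reineke \cite[theorem 1.1 and section 4]{MR} express the direct image from such a space through symmetric powers, with respect to direct sum, of the intersection complexes of the closures of the loci of simple representations. Their identity holds in the Grothendieck group of mixed Hodge modules, so by purity it determines the summands. Thus each support is the closure of the set of all direct sums of simple representations with prescribed dimension vectors. Adding a different general scalar to the loops of each summand makes the summands pairwise non-isomorphic. So the general point of each support has a torus as stabiliser.
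\end{proof}

At an abelian point, put $r_i=\rk E_i$ and $a_{ij}=(g-1)r_ir_j$. Let $\sigma_1,\ldots,\sigma_k$ be the standard characters of $G=(\CC^*)^k$. The weights of $E_x$ are the $\sigma_i$, with multiplicity $r_i$. The non-zero weights of $W$ are the $\sigma_i-\sigma_j$, $i\neq j$, with multiplicity $a_{ij}$. For $S\subset\{1,\ldots,k\}$ put
$$
 r_S=\sum_{i\in S}r_i,\qquad \Delta_S=\prod_{i\in S,\ j\notin S}(\sigma_i-\sigma_j)^{a_{ij}} .
$$
Let $Z_m$ be the quotient of the ring of polynomials in the differences $\sigma_i-\sigma_j$ by all the $\Delta_S$ with $S$ proper and non-empty.

\begin{lem}
\label{lem:stalk}
At an abelian point $m$, the stalk of $\IC_M$ has total dimension $\dim Z_m$.
\end{lem}

\begin{proof}
Let $\theta$ be a generic character of $G/\CC^*$, and let $Y_\theta$ be the corresponding quotient of $W$. The graph on $\{1,\ldots,k\}$ formed by the non-zero coordinates of a $\theta$-semistable point is connected. So $G/\CC^*$ acts freely on these points, and $Y_\theta\to W\git G$ is a projective resolution.

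This resolution is small (compare \cite{Re}). Indeed, stratify $W\git G$ by the partition into connected components of the graph of a closed orbit. Suppose there are $k'>1$ parts, and let $a'$ be the sum of the $a_{ij}$, $i<j$, joining different parts. The stratum has codimension $2a'-(k'-1)$. The null cone of the slice is a union of linear spaces of dimension $a'$, one for each ordering of the parts. So the fibre has dimension at most $a'-(k'-1)$, which is less than half the codimension.

As $W\git G$ is a cone, the stalk is therefore $H^*(Y_\theta)$. The $\theta$-unstable locus is a union of coordinate subspaces, one for each pair of complementary non-empty subsets $S$, $S^c$, with equivariant class $\pm\Delta_S$. The Stanley--Reisner presentation for semiprojective toric manifolds \cite[section 2]{HS} gives $H^*(Y_\theta)=Z_m$.
\end{proof}

\section{Holomorphic curves in the fibres of $\pi$}
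\label{sec:curves}

Let $\star_0$ be the product \eqref{eqn:prod} at $Q=0$. It counts the curves contracted by $\pi$, so classes pulled back from $M$ act by cup product.

The spaces $H^*(P)$ and $IH^*(M)$ are the hypercohomology groups of $\cK$ and $\IC_M[-n]$. Call a linear map from one of these spaces to itself or to the other \emph{geometric} if it is induced by a sum of morphisms, of arbitrary degrees, in the derived category of $M$. Geometric maps are $H^*(M)$-linear, and their homogeneous components are geometric. By Verdier duality, so are their adjoints. Since $\IC_M$ is a simple perverse sheaf, a geometric endomorphism of $IH^*(M)$ is a scalar plus terms of positive degree.

\begin{lem}
\label{lem:corr}
For every $a\in H^*(P)$ the operator $a\,\star_0$ is geometric. The operator $D\,\star_0$ is induced by an element $T$ of $\bigoplus_j\Hom(\cK,\cK[2j])$ which acts on the stalk $\cK_m=H^*(Y)$ as quantum multiplication by $D$ in $Y$, with all Novikov variables equal to $1$.
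\end{lem}

\begin{proof}
For a class $A$ contracted by $\pi$, the map $(ev_1,ev_2)$ sends $\overline{\mathcal M}_{0,3}(P,A)$ to $P\times_MP$. The operator $a\,\star_0$ is given by the correspondence
$$
 \sum_A(ev_1,ev_2)_*\bigl(ev_3^*a\cap[\overline{\mathcal M}_{0,3}(P,A)]^{\mathrm{vir}}\bigr)\in H^{BM}_*(P\times_MP).
$$
The sum is finite because $c_1(P)$ is $\pi$-ample. The group on the right is $\bigoplus_j\Hom(\cK,\cK[j])$, compatibly with the actions on cohomology \cite[section 8.6]{CG}. This identification commutes with \'etale base change on $M$, and so do the spaces of contracted stable maps and their virtual classes. Now use proposition~\ref{prop:local}. The stalk at the vertex of the cone $W\git G$ is $H^*(Y)$.
\end{proof}

\begin{prop}
\label{prop:toric}
At an abelian point $m$, the generalised eigenspace of $T$ on $\cK_m$ for the eigenvalue $u$ has dimension at most $\dim Z_m$. At a stable point it has dimension $1$. If $r=2$, the eigenvalues of $T$ at abelian points are $\pm2$.
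\end{prop}

\begin{proof}
The variety $Y$ is a semiprojective toric manifold. Its unstable locus is a union of coordinate subspaces, one for each proper subset $S$, of codimension $r-r_S+\deg\Delta_S\geq2$. So $\sigma_1,\ldots,\sigma_k$ is a basis of $H^2(Y;\ZZ)$, the classes of the toric divisors are the weights of $W\times E_x$, and $c_1(Y)=\sum r_i\sigma_i=D$ is ample.

We use Givental's mirror theorem \cite{Gi}, in the form proved for semiprojective toric manifolds in \cite[theorem 1.1]{Ir}: the hypergeometric $I$-function lies on the Lagrangian cone of $Y$. Relative to the leading term, the term of the $I$-function for an effective class $A\neq0$ is $O(z^{-D\cdot A-\nu})$, where $\nu$ is the number of weights that are negative on $A$. We have $D\cdot A\geq1$. If $\nu=0$, all the $\sigma_i\cdot A$ are equal, so $D\cdot A\geq r\geq2$. Hence all these terms are $O(z^{-2})$, and $I$ is the small $J$-function. Its differential equations give Batyrev's relations
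$$
 \prod_{w\cdot A>0}w^{\,w\cdot A}=\prod_{w\cdot A<0}w^{-w\cdot A},\qquad A\in H_2(Y;\ZZ),
$$
where $w$ runs over the weights with multiplicity and all products are quantum products.

Take $A$ with $\sigma_i\cdot A=1$ for $i\in S$ and $\sigma_i\cdot A=0$ otherwise. Put $\delta=(-1)^{(g-1)(r-1)}$. The degree of $\Delta_S$ is $(g-1)r_S(r-r_S)$, which has the parity of $(g-1)(r-1)r_S$. So the relation reads
\begin{equation}
\label{eqn:bat}
 \Bigl(\prod_{i\in S}\sigma_i^{r_i}-\delta^{\,r_S}\Bigr)\Delta_S=0 .
\end{equation}
The $\sigma_i$ generate the quantum ring, because they generate $H^*(Y)$ and quantum corrections lower the degree.

Consider a point of the spectrum of this ring, and let $S$ be a level set of the function $i\mapsto\sigma_i$ there. Then $\Delta_S\neq0$, so $\sigma_i^{r_S}=\delta^{\,r_S}$ for $i\in S$. In particular $|\sigma_i|=1$ for all $i$. If $D=\sum r_i\sigma_i$ takes the value $u=r\delta\omega$, the triangle inequality forces $\sigma_i=\delta\omega$ for all $i$. So the generalised eigenspace of $u$ is the localisation of the quantum ring at this single point.

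For $S$ proper and non-empty, the first factor in \eqref{eqn:bat} takes the value $\delta^{\,r_S}(\omega^{r_S}-1)\neq0$ at this point. Thus $\Delta_S=0$ in the localisation. For $S=\{1,\ldots,k\}$ the relation is $\prod\sigma_i^{r_i}=1$, which expresses $\sigma_1$ as a power series in the nilpotent elements $\sigma_i-\sigma_j$. Hence the localisation is a quotient of $Z_m$.

At a stable point $Y=W\times\PP^{r-1}$ and the ring is $\CC[\sigma_1]/(\sigma_1^r-1)$. Since $(\delta\omega)^r=1$, the number $u$ is a simple eigenvalue of $D=r\sigma_1$. Finally let $r=k=2$. If $\sigma_1\neq\sigma_2$ at some point, both would equal $\delta$, which is absurd. So $\sigma_1=\sigma_2=\pm1$.
\end{proof}

\begin{thm}
\label{thm:support}
Let $\ep$ be the spectral projector of $D\,\star_0$ on $H^*(P)$ for the eigenvalue $u$. There are even geometric maps $i:IH^*(M)\to H^*(P)$ and $p:H^*(P)\to IH^*(M)$ with $pi=1$ and $ip=\ep$. If $r=2$, the eigenvalues of $D\,\star_0$ are $\pm2$.
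\end{thm}

\begin{proof}
The algebra $\bigoplus_j\Hom(\cK,\cK[j])$ is finite dimensional. So it contains the spectral idempotent of $T$ for $u$, which is a polynomial in $T$. We call it $\ep$ as well. Perverse sheaves have no negative extensions. Therefore, by \eqref{eqn:bbd}, this algebra is the direct sum of the subalgebra $\prod_a\End(V_a)$ and a nilpotent ideal. Let $\bar\ep=(\bar\ep_a)$ be the component of $\ep$ in the subalgebra. It is an idempotent, and it is conjugate to $\ep$ by the even unit $\ep\bar\ep+(1-\ep)(1-\bar\ep)$. Hence the rank of $\ep$ on the stalk $\cK_m$ is
$$
 \sum_a\rk(\bar\ep_a)\,\dim(\IC_a)_m .
$$

At a general point of $M$ this number is $1$, by proposition~\ref{prop:toric}. So the $\bar\ep_a$ belonging to $\IC_M$ has rank one. At every abelian point the number is at most $\dim(\IC_M)_m$, by proposition~\ref{prop:toric} and lemma~\ref{lem:stalk}. Lemma~\ref{lem:supports} now shows that all the other $\bar\ep_a$ vanish. Thus $\bar\ep$ is the projection onto one copy of $\IC_M$, and conjugating back gives $i$ and $p$.

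In the same way, every eigenvalue of $T$ occurs on some $V_a$, and so on the stalk at some abelian point. This gives the last assertion.
\end{proof}

\section{Quantum intersection cohomology of $M$}
\label{sec:quantum}

The element $\ep(1)$ is an even idempotent for $\star_0$. By Hensel's lemma it has a unique lift to an even idempotent $1_u\in QH^*(P)$.

\begin{defn}
The \emph{quantum intersection cohomology} of $M$ is $QIH^*(M)=1_u\star QH^*(P)$. We write $H_u=\ep H^*(P)$ for its reduction modulo $Q$.
\end{defn}

\begin{thm}
\label{thm:ring}
The ring $QIH^*(M)$ is a supercommutative Frobenius algebra, free over $\CC[[Q]]$. There is an even geometric isometry $i:IH^*(M)\to H_u$, for the intersection and Poincar\'e pairings. The filtration of $H_u$ by the subspaces $i(IH^{\geq j}(M))$ does not depend on $i$. The algebra $H_u$ is local, with maximal ideal $i(IH^{>0}(M))$.
\end{thm}

\begin{proof}
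The first assertion holds for any direct factor of $QH^*(P)$. Take $i$ and $p$ from theorem~\ref{thm:support}. The projector $\ep$ is self-adjoint, so the pairing is non-degenerate on $H_u$. Hence the self-adjoint operator $i^ti$ is invertible. It is a scalar plus a nilpotent, so it has a square root which is a polynomial in it. Replacing $i$ by $i(i^ti)^{-1/2}$ gives an isometry, with inverse $i^t$ on $H_u$.

Two choices of $i$ differ by a geometric automorphism of $IH^*(M)$, and this preserves each $IH^{\geq j}(M)$. For $a\in H_u$, the operator $i^t(a\,\star_0)i$ is geometric by lemma~\ref{lem:corr}. So it has a single eigenvalue and preserves the hyperplane $IH^{>0}(M)$. The last assertion follows.
\end{proof}

The isometry $i$ respects degrees only modulo $2$. To recover the grading we use the quantum connection. Let $\{\phi_a\}$ be a homogeneous basis of $IH^*(M)$, with dual supercommuting coordinates $\tau^a$.

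\begin{thm}
\label{thm:frob}
The genus zero Gromov--Witten invariants of $P$ determine an associative, supercommutative product $\circ$ on $IH^*(M)[[Q,\tau]]$ with the following properties.
\begin{enumerate}
\item The unit is $1\in IH^0(M)$, and $\langle\phi_a\circ\phi_b,\phi_c\rangle=\partial_a\partial_b\partial_c\Phi$ for a power series $\Phi$, where $\langle\ ,\ \rangle$ is the intersection pairing.
\item On the structure constants, $Q\partial_Q$ acts as the derivative in the direction $\Theta$.
\item There is an Euler field $\kappa+\sum_a(1-\frac12\deg\phi_a)\tau^a\partial_a$, with $\kappa$ independent of $\tau$. The conformal dimension is $n$.
\item At a point $\tau\equiv0\pmod Q$, the algebra is isomorphic to $QIH^*(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $y\in H^*(P)$ be the parameter of the big quantum product and let $\cE$ be its Euler field. Put $\mu_P=\frac12(\deg-\dim P)$ on $H^*(P)$ and $\mu=\frac12(\deg-n)$ on $IH^*(M)$. The quantum connection
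$$
 \nabla_v=\partial_v+z^{-1}v\star,\qquad
 \nabla_Q=Q\partial_Q+z^{-1}\Theta\star,\qquad
 \nabla_z=z\partial_z-z^{-1}\cE\star+\mu_P
$$
is flat and preserves the pairing $\langle a(-z),b(z)\rangle$. For an operator $f(z)$ write $f^\dagger(z)=f(-z)^t$.

At the origin $Q=y=0$, the operator $\cE\star=c_1(P)\star_0$ differs from $D\,\star_0$ by a commuting nilpotent operator. By the formal splitting lemma (see \cite{HYZZ}), $\ep$ extends to a unique projector $\Pi$, a power series in $z$, $Q$ and $y$, which commutes with $\nabla$. Uniqueness gives $\Pi^\dagger=\Pi$.

\emph{Step 1: a frame at the origin.} Write $\Pi=\sum\Pi_jz^j$ there. With respect to $\ep$, the equation $[\cE\star,\Pi_{j+1}]=j\Pi_j+[\mu_P,\Pi_j]$ determines the off-diagonal blocks of $\Pi_{j+1}$, and $\Pi^2=\Pi$ determines the diagonal ones. By induction all the $\Pi_j$ are even and geometric. Then $i(z)=\Pi i\,(i^t\Pi i)^{-1/2}$ is an isometry from $IH^*(M)[[z]]$ onto the image of $\Pi$, with geometric coefficients.

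Let $\cB=\CC\oplus\cB^{>0}$ be the graded algebra of even geometric endomorphisms of $IH^*(M)$. If $f$ is a geometric map from $IH^*(M)$ to $H^*(P)$, so is $\mu_Pf-f\mu$. Hence in the frame $i(z)$,
$$
 \nabla_z=z\partial_z+\mu-u/z+N,\qquad N\in z^{-1}\cB^{>0}+\cB[[z]],\qquad N^\dagger=-N .
$$
Give $z^j\cB^{2l}$ the weight $j+l$, which is its eigenvalue under $z\partial_z+\operatorname{ad}\mu$. Then $N=\sum_{w\geq0}N_w$. The scalar part of $N_0$ vanishes because $N^\dagger=-N$, so $N_0\in z^{-1}\cB^2$ is nilpotent. The recursion
$$
 \Gamma_0=1,\qquad (w+\operatorname{ad}N_0)\Gamma_w=-\sum_{v\geq1}N_v\Gamma_{w-v}
$$
therefore has a unique solution. It gives $\Gamma=\sum\Gamma_w\in\cB((z))$ with
$$
 \Gamma^{-1}\nabla_z\Gamma=z\partial_z+\mu-u/z+N_0 .
$$
Since $\cB^{>0}$ is nilpotent, there is a unique factorisation $\Gamma=\Gamma_+\Gamma_-$ with $\Gamma_+$ a unit of $\cB[[z]]$ and $\Gamma_-\in1+z^{-1}\cB^{>0}[z^{-1}]$. By uniqueness, $\Gamma$ and $\Gamma_\pm$ are isometries.

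Put $f_0=i(z)\Gamma_+$. In this frame $\nabla_z-z\partial_z$ has at most a simple pole at $z=0$. Computing it with $\Gamma_-$ shows that it is $\mu+O(z^{-1})$. So it equals $\mu-z^{-1}U_0$ with $U_0$ constant. Another isometric frame with geometric coefficients differs from $i(z)$ by $\pm1$ plus terms of positive weight. Hence $f_0$ is independent of choices up to sign. It commutes with $\Theta$.

\emph{Step 2: extension of the frame.} From here on we follow the standard construction, as in \cite{HM,IK}. Let $L$ be the fundamental solution of the quantum connection. It is an isometry with coefficients polynomial in $z^{-1}$, it equals $1$ at the origin, and
$$
 L^{-1}\nabla_vL=\partial_v,\qquad L^{-1}\nabla_QL=Q\partial_Q+z^{-1}\Theta .
$$
It conjugates $\nabla_z$ and $\Pi$ to their values at the origin. Extend $f_0$ to a frame $f$ of the image of $\Pi$ and write $Lf_0=fS$. Since $S=1$ at the origin, Birkhoff factorisation gives a unique choice of $f$ for which $S=1-z^{-1}S_1+O(z^{-2})$. Comparing $z=0$ with $z=\infty$ as before, we find that in this frame the pairing is the constant intersection pairing, and
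$$
 \nabla_v=\partial_v+z^{-1}C_v,\qquad
 \nabla_Q=Q\partial_Q+z^{-1}C_Q,\qquad
 \nabla_z=z\partial_z+\mu-z^{-1}U .
$$
Here $C_v=\partial_vS_1$, $C_Q=\Theta+Q\partial_QS_1$ and $U$ are independent of $z$. They are self-adjoint, and by flatness they supercommute.

\emph{Step 3: flat coordinates.} Restrict $y$ to $H_u$ and put $\tau=S_1(1)$. The differential of $\tau$ at the origin is $v\mapsto C_v(1)$. It is bijective, because $f_0(1)|_{z=0}$ is a unit of $H_u$ by theorem~\ref{thm:ring}. So we may take $\tau$ as coordinate, and then $C_a(1)=\phi_a$. Define $\phi_a\circ\phi_b=C_a\phi_b$. The $C_a$ supercommute and have $1$ as a cyclic vector, so $\circ$ is associative and supercommutative with unit $1$. They are self-adjoint and $C_a=\partial_aS_1$, so there is a potential. This proves (1).

In these coordinates $C_Q(1)=\Theta$. So $C_Q=\Theta\,\circ$, and flatness gives (2). Flatness also gives $\partial_aU=C_a-[\mu,C_a]$. This says that $U(1)$ is an Euler field with grading operator $\mu$, and that $\partial_aU(1)=(1-\frac12\deg\phi_a)\phi_a$, which is (3). Finally, at $y=0$ the $C_v$ span the algebra of multiplication operators of $QIH^*(M)$, written in the frame $f|_{z=0}$. This is (4).
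\end{proof}

\begin{rem}
The Gromov--Witten invariants of $P$ are rational, so different choices of $\omega$ give Galois conjugate algebras. In rank two the only choice is $u=2(-1)^g$. We shall see that in this case the filtration of theorem~\ref{thm:ring} is multiplicative. We do not prove this for $r>2$, and we give no presentation there.
\end{rem}

\section{Quantum cohomology of the Hecke correspondence}
\label{sec:hecke}

From now on $r=2$ and $\Lambda=\mathcal O$. Let $M'$ be the moduli space of stable bundles of rank two and determinant $\mathcal O(-x)$. Sending $(E,\ell)$ to $E'=\ker(E\to E_x/\ell)$ makes $P$ a $\PP^1$-bundle $\rho:P\to M'$, with fibre $\PP(E'_x)$. Its relative tangent bundle is $\Hom(E_x/\ell,\ell)$, which has first Chern class $-D$.

Let $\alpha\in H^2$, $\psi_1,\ldots,\psi_{2g}\in H^3$ and $\beta\in H^4$ be the standard generators of $H^*(M')$, normalised as in \cite[section 2]{Mu1}, and let $\gamma=-2\sum_{i=1}^g\psi_i\psi_{i+g}$. Thus $c_1(M')=2\alpha$, and $\beta$ is the class $c_1^2-4c_2$ of the universal bundle restricted to $x$. On $P$ we get
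$$
 D^2=\beta,\qquad \alpha=D+2\Theta ,
$$
the second identity by computing $c_1(P)$ from both projections. Define $p_0=1$ and
$$
 p_{k+1}=\alpha p_k+k^2\beta p_{k-1}+2k(k-1)\gamma p_{k-2}.
$$
Put $I_0=(1)$ and $I_j=(p_j,p_{j+1},\gamma p_{j-1})$ for $j\geq1$. Let $\Lambda^k_0$ be the primitive part of $\Lambda^kH^3$. The description of $H^*(M')$ in \cite{KN,SiT} gives
\begin{equation}
\label{eqn:classical}
 H^*(P)=\bigoplus_{j=0}^g\Lambda_0^{g-j}\otimes\CC[\alpha,D,\gamma]/I_j,\qquad \beta=D^2 .
\end{equation}
The quotient by $I_j$ is a complete intersection of dimension $2\binom{j+2}3$ over $\CC$.

We now keep both Novikov variables, and count a class $A$ with the monomial $s^{\alpha\cdot A}t^{\Theta\cdot A}$. Setting $s=1$ and $t=Q$ recovers \eqref{eqn:prod}. Let $A_1$, $A_2$ be the basis of $H_2(P)$ dual to $\alpha$, $\Theta$, so that $A_2$ is the fibre of $\rho$. We grade $\cS=\CC[s,t,\alpha,D,\gamma]$ by \emph{weight}, which is half the cohomological degree. Thus $s$, $\alpha$, $D$ have weight $1$, while $t$ has weight $2$ and $\gamma$ has weight $3$. The ring $\cS$ acts on $H^*(P)[s,t]$ by quantum multiplication, with $\gamma$ acting as $-2\sum\psi_i\star\psi_{i+g}$.

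Varying the pointed curve $(\Sigma,x)$ shows that the quantum product is $\Sp$-equivariant. The $\Lambda^k_0$ are distinct irreducible representations, and the classical generators also generate the quantum ring. So
$$
 H^*(P)[s,t]=\bigoplus_{j=0}^g\Lambda_0^{g-j}\otimes\cS/\cJ_j ,
$$
where $\cJ_j$ is the annihilator of $\psi_1\star\cdots\star\psi_{g-j}$. Each $\cS/\cJ_j$ is free over $\CC[s,t]$ and reduces to the corresponding ring in \eqref{eqn:classical}. Consequently $\cJ_j\cap(s,t)=(s,t)\cJ_j$, and homogeneous lifts of generators of $I_j$ generate $\cJ_j$. The next lemma adapts Mu\~noz's argument for the Floer ring \cite{Mu3}.

\begin{lem}
\label{lem:shape}
There are homogeneous $\zeta_0=1,\zeta_1,\ldots,\zeta_{g+1}\in\cS$ such that $\cJ_j=(\zeta_j,\zeta_{j+1},\gamma\zeta_{j-1})$ for $1\leq j\leq g$ and
\begin{equation}
\label{eqn:rec}
 \zeta_{k+1}=(\alpha+a_ks)\zeta_k+k^2B_k\zeta_{k-1}+2k(k-1)\gamma\zeta_{k-2},\qquad 0\leq k\leq g .
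\end{equation}
Here $a_k\in\CC$ and $B_k=D^2-4t+s\lambda_k$, with $\lambda_k$ a linear form in $\alpha$, $D$, $s$. We may assume that $\lambda_1$ does not involve $\alpha$, and we may choose $a_g$ freely.
\end{lem}

\begin{proof}
Clearly $\cJ_{j+1}\subset\cJ_j$. Also $\gamma\cJ_j\subset\cJ_{j+1}$, because
$$
 \gamma\psi_1\cdots\psi_{k-1}=-2\sum_{i=k}^g(\psi_1\cdots\psi_{k-1}\psi_i)\psi_{i+g}
$$
and each bracket lies in $\Lambda_0^k$. Let $\zeta_j\in\cJ_j$ be a homogeneous lift of $p_j$ for $j\leq g$, and let $\zeta_{g+1}\in\cJ_g$ be one of $p_{g+1}$. These give the stated generators.

For $k\geq2$, the element
$$
 \zeta_{k+1}-\alpha\zeta_k-k^2D^2\zeta_{k-1}-2k(k-1)\gamma\zeta_{k-2}
$$
has weight $k+1$ and lies in $\cJ_{k-1}\cap(s,t)=(s,t)\cJ_{k-1}$. So it is a combination of $s\zeta_k$, $t\zeta_{k-1}$ and $s\zeta_{k-1}$ times a linear form. This proves \eqref{eqn:rec}, except for the coefficient of $t$ in $B_k$. The cases $k=0,1$ are immediate. A term in $\alpha$ in $\lambda_1$ can be absorbed in $a_1$, and $a_g$ is changed by adding a multiple of $s\zeta_g$ to $\zeta_{g+1}$.

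At $s=0$ only the fibres of $\rho$ contribute. There, classes from $M'$ multiply classically and $D\star D=\beta+4t$. So $\zeta_k$ and $p_k(\alpha,D^2-4t,\gamma)$ are two lifts of $p_k$ to the same ideal. They agree, because that ideal has no elements of weight $k-2$. Hence $B_k=D^2-4t$ at $s=0$.
\end{proof}

The remaining constants can be found at $s=1$, $t=0$. Let $R_j$ be the specialisation of $\cS/\cJ_j$ there, with $R_0=R_{-1}=0$. In $R_j$ the elements $\gamma$ and $\alpha-D=2\Theta$ are nilpotent. So by theorem~\ref{thm:support},
\begin{equation}
\label{eqn:points}
 \operatorname{Spec}R_j\ \text{ is supported at the points }\ \alpha=D=\pm2,\quad\gamma=0 .
\end{equation}
The lengths at these two points are determined by the first quantum correction.

\begin{lem}
\label{lem:trace}
For $-1\leq j\leq g$, the trace of $D$ on $R_j$ is $(j+1)\bigl((-1)^{g-1}+(-1)^{g+j}\bigr)$.
\end{lem}

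\begin{proof}
Let $J$ be the Jacobian. Let $\nu:N\to J$ be the $\PP^{g-1}$-bundle of non-split extensions
$$
 0\to L(-x)\to E'\to L^{-1}\to0,\qquad L\in J .
$$
By \cite[corollary 6]{Mu1}, every line in $M'$ is the image of a unique line in a fibre of $\nu$. The subspace $L(-x)_x\subset E'_x$ defines a lift $\iota:N\to P$ of the map $N\to M'$, and $\pi\iota$ sends the fibre $N_L$ to the point $[L\oplus L^{-1}]$. Over a line, $\rho$ restricts to $\PP(\mathcal O(1)\oplus\mathcal O)$. This surface has exactly one section of class $A_1$, the negative section, and it is the one given by $\iota$. So the curves of class $A_1$ are the images under $\iota$ of the lines in the fibres of $\nu$. They form an irreducible family of the expected dimension $3g-4$, and $A_1$ is not a sum of two effective classes.

For $L^2\not\cong\mathcal O$, the local model at $[L\oplus L^{-1}]$ is $\CC^g\times Y'$. Here $Y'$ has homogeneous coordinates $v_1,v_2\in\CC$ and $w_1,w_2\in\CC^{g-1}$, of weights $\sigma_1$, $\sigma_2$, $\sigma_1-\sigma_2$, $\sigma_2-\sigma_1$. The central fibre of $Y'$ is $\{w_1=0\}\cup\{w_2=0\}$. These are two copies of $\PP^{g-1}$ with normal bundle $\mathcal O(-1)^{g-1}$, meeting transversally in one point. Their lines have class $A_1$, so they are the isomorphic images of $N_L$ and $N_{L^{-1}}$. In particular the general curve of class $A_1$ is unobstructed.

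It follows that $A_1$ contributes the operator $\iota_*\nu^*\nu_*\iota^*$ to $D\,\star_0$. This is the only term of $D\,\star_0$ which preserves degrees. So on each $\Sp$-isotypic component, $D\,\star_0$ has the same trace as $\nu_*\iota^*\iota_*\nu^*$ has on the corresponding component of $H^*(J)$. The latter operator is given by a $g$-dimensional cycle in $J\times J$, supported on the graphs of the identity and of $L\mapsto L^{-1}$. The two multiplicities are the intersection numbers in $Y'$, namely $(-1)^{g-1}$ and $1$. So it acts on $H^l(J)$ as $(-1)^{g-1}+(-1)^l$. Finally, $\Lambda_0^{g-j}$ occurs in $H^l(J)$ once for each of $l=g-j,g-j+2,\ldots,g+j$.
\end{proof}

\begin{thm}
\label{thm:hecke}
Put $\eta_k=(-1)^{g+k}$. The quantum cohomology of $P$ is
$$
 \bigoplus_{j=1}^g\Lambda_0^{g-j}\otimes\CC[s,t,\alpha,D,\gamma]/(\zeta_j,\zeta_{j+1},\gamma\zeta_{j-1}),
$$
where $\zeta_0=1$ and, for all $k\geq0$,
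$$
 \zeta_{k+1}=\bigl(\alpha+2(2k+1)\eta_ks\bigr)\zeta_k+k^2\bigl((D-2\eta_ks)^2-4t\bigr)\zeta_{k-1}+2k(k-1)\gamma\zeta_{k-2}.
$$
\end{thm}

\begin{proof}
Set $s=1$ and $t=0$. The ring $R_k/\gamma$ is the quotient of $\CC[\alpha,D]$ by $\zeta_k$ and $\zeta_{k+1}$ taken at $\gamma=0$. Their leading forms have no common zero except the origin, so its dimension is $k(k+1)=\dim R_k-\dim R_{k-1}$. Hence the sequence
$$
 0\to R_{k-1}\stackrel{\gamma}{\to}R_k\to R_k/\gamma\to0
$$
is exact. Now set $\gamma=0$ as well. Since $(\zeta_k,\zeta_{k+1})=(\zeta_k,B_k\zeta_{k-1})$, the zero-cycle of $R_k/\gamma$ is that of $R_{k-1}/\gamma$ plus the intersection cycle of the plane curves $\zeta_k=0$ and $B_k=0$. The last cycle has degree $2k$. The sum of its $D$-coordinates is the second difference of the traces in lemma~\ref{lem:trace}, which is $4k\eta_k$. By \eqref{eqn:points} we conclude that, for $1\leq k\leq g$,
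\begin{equation}
\label{eqn:single}
 \zeta_k=0\ \text{ and }\ B_k=0\ \text{ meet only at }\ \alpha=D=2\eta_k .
\end{equation}

We show by induction on $k$ that this forces $B_k=(D-2\eta_k)^2$ and $a_{k-1}=2(2k-1)\eta_{k-1}$. For $k=1$ this is clear, as $\zeta_1=\alpha+a_0$ and $B_1$ involves only $D$. Let $k\geq2$, and use the coordinates $X=\alpha-2\eta_k$ and $Y=D-2\eta_k$. Then $B_k=Y^2+b'Y-bX$ for some $b,b'\in\CC$. Expanding the recursion gives
\begin{equation}
\label{eqn:cont}
 \zeta_k=\prod_{i=0}^{k-1}(\alpha+a_i)+\sum_{j=1}^{k-1}j^2B_j\prod_{i\neq j-1,j}(\alpha+a_i)+\cdots ,
\end{equation}
where each omitted term has $l\geq2$ factors $B_j$ and $k-2l$ factors $\alpha+a_i$. By induction, $B_j=Y^2$ if $k-j$ is even and $B_j=(Y+4\eta_k)^2$ if $k-j$ is odd.

Suppose $b\neq0$, and substitute $X=(Y^2+b'Y)/b$ in \eqref{eqn:cont}. By \eqref{eqn:single} the result is $b^{-k}Y^{2k}$. The omitted terms have degree at most $2k-4$ in $Y$. The coefficient of $Y^{2k-1}$ is $kb'b^{-k}$, so $b'=0$. Then $X$ is even in $Y$, and the coefficient of $Y^{2k-3}$ is
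$$
 8\eta_k\,b^{2-k}\sum_{0<j<k,\ k-j\text{ odd}}j^2\neq0 .
$$
This is a contradiction, so $b=0$.

Since $\zeta_k$ is monic in $X$, it has zeros on both lines $Y=0$ and $Y=-b'$. So \eqref{eqn:single} gives $b'=0$ and $\zeta_k|_{Y=0}=X^k$. The coefficient of $\alpha^{k-1}$ in \eqref{eqn:cont} now gives $a_0+\cdots+a_{k-1}=-2k\eta_k$. Therefore $a_{k-1}=2(2k-1)\eta_{k-1}$. Homogeneity restores $s$, and lemma~\ref{lem:shape} completes the proof.
\end{proof}

\begin{rem}
Formally let $s\to0$, keeping $\beta=D^2-4t$ and $sD=-2$ fixed. Then $B_k$ becomes $\beta+(-1)^{g+k}8$, and the recursion becomes the one for $QH^*(M')$ in \cite{Mu2}. Related deformations of Mumford's relations appear in singular instanton homology \cite{KM}.
\end{rem}

\section{The case of rank two and trivial determinant}
\label{sec:two}

Return to $s=1$ and $t=Q$, and recall that $u=2(-1)^g$. In $QIH^*(M)$ consider the images of the $\psi_i$ and the elements
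$$
 \ha=2\Theta,\qquad \hb=D\star D-4-4Q,\qquad \hg=-2\sum_{i=1}^g\psi_i\star\psi_{i+g},\qquad q=16Q .
$$
Give $\ha$, $\psi_i$, $\hb$, $\hg$, $q$ the degrees $2$, $3$, $4$, $6$, $8$. Let $F^m\subset QIH^*(M)$ be the ideal generated by the monomials of degree at least $m$ in these elements. Write $\gr QIH^*(M)$ for the associated graded ring. As before, weight means half the degree.

\begin{defn}
\label{def:xi}
Put $\xi_0=1$. For $h\geq0$ and $k=2h$, put
\begin{align*}
 \xi_{h+1}={}&\bigl(\ha^2+2(k+1)^2\hb\bigr)\xi_h+k^2\bigl(4\ha\hg-(k^2-1)(\hb^2-4q)\bigr)\xi_{h-1}\\
 &+4k(k+1)(k-2)(k-3)\,\hg^2\xi_{h-2}.
\end{align*}
Thus $\xi_h$ has weight $2h$. Define ideals of $\CC[\ha,\hb,\hg,q]$ by $J_1=(1)$ and, for $h\geq1$,
$$
 J_{2h}=(\xi_h,\ \xi_{h+1},\ \hg\,\xi_{h-1}),\qquad J_{2h+1}=(\xi_h,\ \xi_{h+1},\ \hg^2\xi_{h-1}).
$$
\end{defn}

\begin{lem}
\label{lem:ci}
The zeros of $J_j$ are the points where $\hg=0$, $\hb^2=4q$ and $\ha^2+2k^2\hb=0$ for some odd $k$ with $1\leq k<j$. The quotient by $J_j$ is free over $\CC[q]$. Its rank is $j(j+1)(j+2)/6$ for even $j$, and $(j-1)(j+1)(j+3)/6$ for odd $j$.
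\end{lem}

\begin{proof}
Let $j$ be $2h$ or $2h+1$, with $h\geq1$. At a zero with $\hg\neq0$, three consecutive $\xi$'s vanish. Running the recursion backwards gives $\xi_0=0$, which is absurd. So $\hg=0$. The recursion then has three terms, and the same argument gives $\hb^2=4q$. On this locus $\xi_h=\prod_{l<h}(\ha^2+2(2l+1)^2\hb)$, and it divides $\xi_{h+1}$. This describes the zeros.

At $q=0$ the only zero is the origin. So $q$ and the three generators form a regular sequence. The rank is the product of the weights of the generators, divided by $1\cdot2\cdot3$.
\end{proof}

\begin{thm}
\label{thm:main}
Let $M$ be the moduli space of semistable bundles of rank two and trivial determinant over a Riemann surface of genus $g\geq2$. Then
$$
 \gr QIH^*(M)=\bigoplus_{j=1}^{g}\Lambda_0^{g-j}\otimes\CC[\ha,\hb,\hg,q]/J_j .
$$
Modulo $q$, the filtration $F$ is the degree filtration of $IH^*(M)$ given by theorem~\ref{thm:ring}. So $\gr QIH^*(M)$ is a graded Frobenius algebra, free over $\CC[q]$, whose reduction modulo $q$ is $IH^*(M)$ with its grading, its intersection pairing and its action of $\Theta$.
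\end{thm}

As in \eqref{eqn:classical}, the formula describes the ring as a quotient of $\CC[\ha,\hb,q]\otimes\Lambda^*H^3$.

\begin{proof}
\emph{Step 1: ranks.} The functions $\ha,\hb,\hg,q$ are formal coordinates at the point $\alpha=D=u$, $\gamma=Q=0$. So $QIH^*(M)=\bigoplus\Lambda_0^{g-j}\otimes\hat R_j$, where $\hat R_j=\CC[[\ha,\hb,\hg,q]]/\cJ_j$. Up to a shift, $F$ is induced on each $\hat R_j$ by the filtration of power series by their lowest weight. The ring $\hat R_j$ is free over $\CC[[q]]$, and its rank is the length $l^+$ of $R_j$ at $D=u$. Let $l^-$ be the length at $D=-u$. Then $l^++l^-=2\binom{j+2}3$. By lemma~\ref{lem:trace}, $l^+-l^-$ is $0$ for even $j$ and $-(j+1)$ for odd $j$. So $l^+$ is the rank found in lemma~\ref{lem:ci}.

\emph{Step 2: initial forms.} Write $O(w)$ for terms of weight at least $w$. Put $X=\alpha-u$ and $B_\pm=(D\mp u)^2-4Q$. Then $B_k$ is $B_+$ for even $k$ and $B_-$ for odd $k$. We have $D=u+\hb/(2u)+O(4)$ and $B_+B_-=\hb^2-4q$. Hence
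$$
 X=\ha+O(2),\qquad B_-=16+2\hb+O(4),\qquad B_+=\tfrac1{16}(\hb^2-4q)+O(6).
$$
For even $k$, put $w_k=k^2B_+\zeta_{k-1}+2k(k-1)\hg\zeta_{k-2}$. Theorem~\ref{thm:hecke} says that
\begin{align*}
 \zeta_{k+1}&=\bigl(X+(2k+2)u\bigr)\zeta_k+w_k,\\
 \zeta_{k+2}&=\bigl(X-(2k+2)u\bigr)\zeta_{k+1}+(k+1)^2B_-\zeta_k+2k(k+1)\hg\zeta_{k-1}.
\end{align*}
In the second equation, use the first one to replace $\zeta_{k+1}$ and the last factor $\zeta_{k-1}$. The multiples of $u\hg\zeta_{k-2}$ cancel, and we are left with
\begin{align*}
 \zeta_{k+2}={}&\bigl(X^2+(k+1)^2(B_--16)\bigr)\zeta_k+k^2\bigl(X-(2k+2)u\bigr)B_+\zeta_{k-1}\\
 &+4k^2X\hg\zeta_{k-2}+2k(k+1)\hg\,w_{k-2}.
\end{align*}
Compare this with definition~\ref{def:xi}, using $u^2=4$. By induction on $k=2h$ we get
\begin{gather*}
 \zeta_k=\xi_h+O(k+1),\qquad \zeta_{k+1}=(2k+2)u\,\xi_h+O(k+1),\\
 w_k=2k(k-1)\hg\,\xi_{h-1}+O(k+2).
\end{gather*}
The ideal $\cJ_{2h}$ contains $\zeta_{2h}$, $\zeta_{2h+2}$ and $\hg\zeta_{2h-1}$. The ideal $\cJ_{2h+1}$ contains $\zeta_{2h+1}$, $\zeta_{2h+2}$ and $\hg^2\zeta_{2h-1}$. Also $\zeta_1$ is a unit. So $\gr\hat R_j$ is a quotient of $\CC[\ha,\hb,\hg,q]/J_j$.

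Choose a homogeneous $\CC[q]$-basis $\{e_l\}$ of the latter ring. By successive approximation, every element of $\hat R_j$ which is $O(w)$ can be written as $\sum c_l(q)e_l$ with each term $O(w)$. The $e_l$ therefore generate $\hat R_j$ over $\CC[[q]]$. By step 1 they are a basis, so this expression is unique. Hence they are also a basis of $\gr\hat R_j$, which proves the presentation.

\emph{Step 3: the filtration.} We compute the Poincar\'e polynomial at $q=0$, in a variable $y$. For even $j$, the quotient by $J_j$ has the same series as $\CC[\alpha,\beta,\gamma]/I_j$, since the generators have the same weights. For odd $j$ the weights are $j-1$, $j+1$, $j+3$ instead of $j$, $j+1$, $j+2$. The series then drops by $y^{2j-2}(1+y^2+\cdots+y^{2j})/(1+y^2)$. Summing over $j$, we find that $\gr_FH_u$ has Poincar\'e polynomial
$$
 \frac{(1+y^3)^{2g}-y^{2g}(1+y)^{2g}}{(1-y^2)(1-y^4)}
 -y^{2g-2}\,\frac{(1+y)^{2g}+(-1)^{g-1}(1-y)^{2g}}{2(1+y^2)} .
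$$
This is Kirwan's formula for the Poincar\'e polynomial of $IH^*(M)$ \cite{Ki,Kiem}.

Identify $H_u$ with $IH^*(M)$ by theorem~\ref{thm:ring}. We know that $\dim F^m=\dim IH^{\geq m}$ and that $\Theta F^m\subset F^{m+2}$. In particular $F^1\subset\ker\Theta^n$ and $\operatorname{im}\Theta^n\subset F^{2n}$. By the hard Lefschetz theorem \cite{BBD}, this kernel and this image are $IH^{\geq1}$ and $IH^{2n}$. Comparing dimensions gives $F^1=IH^{\geq1}$ and $F^{2n}=IH^{2n}$. Repeat the argument with $\Theta^{n-1}$ on $F^1/F^{2n}$, and so on. We obtain $F^m=IH^{\geq m}$ for all $m$.

The Poincar\'e pairing on $H_u$ is $\int_Pa\star_0b$, and it induces the intersection pairing on $\gr_FH_u$. So the intersection pairing is given by multiplication into degree $2n$. The functional on that degree has a unique homogeneous $\CC[q]$-linear extension. The resulting pairing is perfect, since it is homogeneous and perfect modulo $q$.
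\end{proof}

\begin{cor}
\label{cor:spec}
At $q=1$, the eigenvalues of $\Theta$ on $\gr QIH^*(M)$ are $\pm k$ and $\pm k\sqrt{-1}$, for $k$ odd with $1\leq k\leq g-1$. Each of these four has generalised eigenspace isomorphic to $H^*(\Sym^{g-1-k}\Sigma)$ as a representation of $\Sp$.
\end{cor}

\begin{proof}
By lemma~\ref{lem:ci}, the points of the spectrum have $\hb=\pm2$ and $\Theta^2=\mp k^2$. They are distinguished by the value of $\Theta$. Fix one, with $k=2l+1$. Let $c_h$ and $d_h$ be the lengths at this point of the schemes defined by $(\hg,\xi_h,\xi_{h+1})$ and $(\xi_{h-1},\xi_h,\xi_{h+1})$. Then $c_0=d_1=0$.

We use the recursion and the additivity of intersection multiplicities. The difference $c_h-c_{h-1}$ is the length of $(\hg,\xi_h,\hb^2-4)$, which is $1$ for $h>l$ and $0$ otherwise. Also $d_{h+1}=d_h+2c_h$. So for $h\geq l$ we have $c_h=h-l$ and $d_h=(h-l)(h-l-1)$. The lengths of $J_{2h}$ and $J_{2h+1}$ are $d_h+c_h$ and $d_h+2c_h$. In both cases, the length of $J_j$ is $\lfloor(j+1-k)^2/4\rfloor$ for $j>k$, and it is zero otherwise.

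On the other hand, $H^*(\Sym^m\Sigma)$ contains $m-b+1$ copies of $\Lambda^bH^1(\Sigma)$ for each $0\leq b\leq m$, and nothing else \cite{Mac}. For $m=g-1-k$, the multiplicity of $\Lambda_0^{g-j}$ in it is the sum of the positive terms of $(j-k)+(j-k-2)+\cdots$. This is the same number.
\end{proof}

For even $g$ the corollary gives four copies of $H^*(\Sym^{2l}\Sigma)$ for each $l$ with $0\leq 2l\leq g-2$. These are the blocks of the semiorthogonal decomposition in \cite{ST}. We end with the two lowest genera, for which we only need
$$
 \xi_1=\ha^2+2\hb,\qquad \xi_2=(\ha^2+18\hb)\xi_1+16\ha\hg-12(\hb^2-4q).
$$

\begin{ex}
Let $g=2$. The relations are $\hg=0$, $\hb=-2\Theta^2$ and $\hb^2=4q$. So the ring is $\CC[\Theta,q]/(\Theta^4-q)$. Here $M=\PP^3$, and this is its usual quantum cohomology.
\end{ex}

\begin{ex}
Let $g=3$. If $\Sigma$ is not hyperelliptic, $M$ is Coble's quartic in $\PP^7$, which is singular along the Kummer variety. Theorem~\ref{thm:main} gives
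$$
 \gr QIH^*(M)=\frac{\CC[\Theta,\hg,q]}{\bigl(2\Theta\hg-3(\Theta^4-q),\ \hg^2\bigr)}\ \oplus\ H^3\otimes\frac{\CC[\Theta,q]}{(\Theta^4-q)} .
$$
It has rank $32$, and at $q=1$ it splits into four copies of $H^*(\Sigma)$.
\end{ex}

\end{document}
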